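\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bk}{\bar\kappa}

\title{Counting coloured triangulations of $d$-manifolds\\ by relabelling and doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the superexponential bounds of Chapuy and Perarnau on the number of coloured triangulations of orientable $d$-manifolds with $n$ simplices, for every fixed $d\geq 3$. The upper bound comes from the exponential bound on planar maps by a relabelling argument, with no encoding and no induction on the dimension. The lower bound comes from doubling a path with chords in which every cycle uses every colour. For $d\geq 5$ the proof also improves the exponent in the upper bound.
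\end{abstract}

\section{Introduction and main results}

The $2$-sphere has only exponentially many triangulations with $n$ triangles~\cite{Tutte}. Whether the same is true of higher-dimensional spheres is a question of Durhuus and J\'onsson~\cite{DJ} and of Gromov~\cite{Gromov}, and it is unresolved already in dimension three; see~\cite{DP} for a recent account. It suffices to consider \emph{coloured} triangulations, in which the vertices of each $d$-simplex receive the colours $1,\dots,d+1$. Rivasseau~\cite{Rivasseau} gave a superexponential upper bound for coloured spheres.

Chapuy and Perarnau~\cite{CP} improved that bound and extended it to all orientable manifolds. For this larger class they also gave a superexponential lower bound, and in dimension three their two bounds agree up to exponential factors. The purpose of this paper is to prove their theorem more simply.

\subsection{Main results}

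Manifolds are topological, compact and without boundary. Let $M_d(n)$ count the coloured triangulations of orientable $d$-manifolds whose $d$-simplices are labelled by $[1..n]=\{1,\dots,n\}$; the precise definition is in Section~\ref{sec:defs}. Throughout, $d\geq3$ is fixed and $n$ is even. As in~\cite{CP}, we write $f(n)\preceq g(n)$ if there is a constant $K$ with $f(n)\leq K^ng(n)$ for all large even $n$.

\begin{thm}[Main result]\label{thm:main}
Put $a_3=\frac16$, $a_4=\frac13$, and $a_d=\frac{3d-7}{20}$ for $d\geq5$. For every $d\geq3$,
\[
n^{\frac{n}{2d}}\preceq \frac{1}{n!}M_d(n)\preceq n^{a_dn}.
\]
\end{thm}

This contains \cite[Theorem~1]{CP}. The lower bounds are the same, as are the upper bounds for $d=3,4$. For $d\geq5$ the upper exponent in~\cite{CP} is $\frac16+\frac{3}{20}(d-3)=a_d+\frac1{15}$.

\subsection{Additional results, related work and comments}

The only earlier proof we know of is the one in~\cite{CP}, and several of its ideas are kept here. These are the local criteria for being a manifold, the averaging of Euler's relation on three and on five colours, the use of planarity to add a third colour to a given pair, and the periodically coloured ladder underlying the lower bound. We prove everything that we use from that paper. Apart from textbook topology, Theorem~\ref{thm:main} relies only on the exponential bound for planar maps, which is also used in~\cite{CP}.

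The simplification concerns the two longest parts of the argument. For the upper bound, Chapuy and Perarnau count planar extensions of a two-coloured graph through an encoding by plane forests and words. They then induct on the dimension within auxiliary families of graphs. We observe instead that isomorphic graphs have equally many extensions, so that this number can be bounded by a division. All colours are then added at once to a single pair, which is also the source of the better exponent.

For the lower bound, they add independent matchings to the two rails of a ladder. They recognise the vertex links as spheres by cutting them into gadgets, removing dipoles and applying a criterion of Ferri and Gagliardi. We add the \emph{same} matching to both rails, with twice as many edges, chosen so that each link is the double of a tree of simplices. This works directly for all even $n$. Geometrically we are doubling a handlebody, and such constructions are classical: handles are added to stacked spheres in~\cite{Walkup}, and Heegaard gluings give superexponential families in~\cite{ADJ}.

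Finally, \cite[Remark~2]{CP} raises the question of whether links of higher dimension can lower the slope $\frac3{20}$. They can, if one also uses a theorem of Stanley~\cite{Stanley}. The following supplement is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:extra}
Let $r$ be the largest odd integer with $r\leq d$. In Theorem~\ref{thm:main}, one may replace $a_d$ by $\frac{(d+1)(r+1)}{8r}-\frac12=\frac d8+O(1)$.
\end{thm}

\section{Colourful graphs and triangulations}

\subsection{Definitions}\label{sec:defs}

\begin{definition}
Let $I$ be a finite set of colours. An \emph{$I$-graph} is a finite bipartite multigraph whose edges are coloured by $I$, with at most one edge of each colour at each vertex. It is \emph{colourful} if every colour is present at every vertex, and \emph{$r$-colourful} if moreover $I=[1..r]$. Isomorphisms are required to preserve colours.
\end{definition}

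Let $G$ be an $I$-graph. For $J\subseteq I$, write $G_J$ for the spanning subgraph formed by the colours in $J$, and $\kappa_J$ for its number of components. These components, regarded as $J$-graphs, are called \emph{residues} with $|J|$ colours.

The space $X(G)$ is made of one simplex for each vertex of $G$. It is the quotient of
\[
V(G)\times\Big\{x\in\mathbb R_{\geq0}^I:\ \sum_{i\in I}x_i=1\Big\}
\]
in which $(u,x)$ is identified with $(v,x)$ whenever $u$ and $v$ are joined by an edge of a colour $i$ with $x_i=0$. Thus, for $J\subsetneq I$, the open faces of $X(G)$ on which exactly the coordinates in $J$ vanish correspond to the components of $G_J$. There are $\kappa_J$ of them, each of dimension $|I|-1-|J|$.

\begin{definition}
$M_d(n)$ counts the $(d+1)$-colourful graphs $G$ with vertex set $[1..n]$ for which $X(G)$ is a $d$-manifold.
\end{definition}

Bipartiteness accounts for orientability. Recording a bipartition as part of the data would change the count by a factor of at most $2^n$, which does not affect our statements.

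\subsection{Homology and residues}

We need the following standard facts; compare \cite[Proposition~4]{CP}.

\begin{prop}\label{prop:local}
Let $G$ be a $(d+1)$-colourful graph.
\begin{itemize}
\item[(a)] If $X(R)$ is a $(d-1)$-sphere for every residue $R$ with $d$ colours, then $X(G)$ is a $d$-manifold.
\item[(b)] If $X(G)$ is a $d$-manifold and $R$ is a residue with $r$ colours, $1\leq r\leq d$, then $X(R)$ has the homology of the $(r-1)$-sphere. If $r=3$, then $R$ is planar.
\end{itemize}
\end{prop}

\begin{proof}
Let $R$ be a component of $G_I$, where $1\leq r=|I|\leq d$. The points $(v,x)$ with $v\in R$ and $x_j>0$ for all $j\notin I$ form an open subset $U_R$ of $X(G)$. Split $x$ into $(x_j)_{j\notin I}$, rescaled to have sum one, and $(x_i)_{i\in I}$. The first part ranges over an open $(d-r)$-simplex and plays no role in the gluings. Hence
\[
U_R\cong\mathbb R^{d-r}\times\big(\text{open cone over }X(R)\big).
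\]
The sets $U_R$ with $r=d$ cover $X(G)$, which proves (a).

For (b), let $p=(0,\text{apex})\in U_R$. The set $U_R$ is contractible, and $U_R\setminus\{p\}$ is homotopy equivalent to the $(d-r)$-fold suspension of $X(R)$. So $\tilde H_q(X(R))\cong H_{q+d-r+1}(U_R,U_R\setminus\{p\})$. As $U_R$ is locally homeomorphic to $\mathbb R^d$, this group is $\mathbb Z$ for $q=r-1$ and zero otherwise. If $r=3$, then $X(R)$ is a closed surface with the homology of a sphere. It is therefore a sphere, in which $R$ is drawn as the dual graph of the triangulation.
\end{proof}

\section{Upper bounds}

\subsection{Main lemmas}

The first lemma selects a pair of colours. We abbreviate $\kappa_{\{i,j\}}$ to $\kappa_{ij}$, and similarly for triples.

\begin{lemma}\label{lem:pair}
If $G$ is a $(d+1)$-colourful graph on $[1..n]$ and $X(G)$ is a $d$-manifold, then there are distinct colours $i,j$ with
\begin{equation}\label{eq:pair}
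(d-2)\kappa_{ij}-\sum_{\ell\neq i,j}\kappa_{ij\ell}\leq a_dn.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bk_s$ be the mean of $\kappa_J$ over all sets $J$ of $s$ colours, and put $\delta=\bk_2-\bk_3$. Then $\bk_0=n$, $\bk_1=n/2$, and $\bk_s$ is non-increasing in $s$. If $|I|\leq d$ is odd, each component of $X(G_I)$ has Euler characteristic $2$ by Proposition~\ref{prop:local}(b), so $\sum_{J\subsetneq I}(-1)^{|J|}\kappa_J=2\kappa_I$. Averaging over the sets $I$ of size $3$, and of size $5$ when $d\geq5$, gives respectively
\begin{equation}\label{eq:euler}
3\delta=\frac n2-\bk_3
\qquad\text{and}\qquad
10\delta=\frac{3n}2-(5\bk_4-2\bk_5).
\end{equation}
Hence $\delta\leq n/6$, and $\delta\leq 3n/20$ when $d\geq5$. By the first identity in~\eqref{eq:euler}, the mean of the left-hand side of~\eqref{eq:pair} over all pairs is
\begin{equation}\label{eq:mean}
(d-2)\bk_2-(d-1)\bk_3=(d-2)\delta-\bk_3=(d+1)\delta-\frac n2,
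\end{equation}
which is at most $a_dn$.
\end{proof}

The second lemma says that among labelled planar graphs, each component costs a factor $n$. Here and in Section~\ref{sec:lower} we use the inequality $k!\geq e^{-n}n^k$, which follows from the series for $e^n$.

\begin{lemma}\label{lem:planar}
Let $P(n,k)$ be the number of planar $3$-colourful graphs on $[1..n]$ with $k$ components. There is an absolute constant $K$ such that $P(n,k)\leq K^n\,n!\,n^{-k}$.
\end{lemma}

\begin{proof}
There are at most $12^m$ connected planar maps with $m$ edges~\cite{Tutte}. Colouring the $3n/2$ edges and labelling the vertices gives $P(n,1)\leq 36^{3n/2}n!$. So the series $F(x)=\sum_{n\geq2}P(n,1)x^n/n!$ satisfies $F(\rho)\leq1$ for some $\rho>0$. Graphs with $k$ components have exponential generating function $F(x)^k/k!$, whence
\[
\frac{P(n,k)}{n!}\,\rho^n\leq\frac{F(\rho)^k}{k!}\leq\frac1{k!}\leq e^nn^{-k}.\qedhere
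\]
\end{proof}

\subsection{Relabelling and proof of the upper bounds in Theorem~\ref{thm:main}}\label{sec:UB}

For each graph $G$ counted by $M_d(n)$, choose a pair $\{i,j\}$ as in Lemma~\ref{lem:pair}. The \emph{type} of $G$ consists of this pair, the isomorphism class of $G_{\{i,j\}}$, and the $d-1$ numbers $\kappa_{ij\ell}$ for $\ell\neq i,j$. The isomorphism class is determined by the cycle lengths, which form a partition of $n$. So there are at most $(d+1)^2\,2^n\,n^{d-1}$ types, and it is enough to bound the number of graphs of one type.

Fix a type, and let $A$ be the number of graphs on $[1..n]$ in the prescribed isomorphism class. An automorphism of such a graph is determined by the image of one vertex from each of its $\kappa_{ij}$ cycles. Therefore
\[
A\geq n!\,n^{-\kappa_{ij}}.
\]
Fix a colour $\ell\neq i,j$. By Proposition~\ref{prop:local}(b), the edges of colour $\ell$ must extend $G_{\{i,j\}}$ to a planar colourful graph with $\kappa_{ij\ell}$ components. The $A$ candidates for $G_{\{i,j\}}$ are relabellings of one another, so \emph{they all have the same number of such extensions}. Different candidates have different extensions, so this number is at most $P(n,\kappa_{ij\ell})/A$.

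Choose $G_{\{i,j\}}$, and then the edges of each of the other $d-1$ colours. By Lemma~\ref{lem:planar} and~\eqref{eq:pair}, the number of graphs of our type is at most
\[
A\prod_{\ell\neq i,j}\frac{P(n,\kappa_{ij\ell})}{A}
\ \leq\ \Big(\frac{n^{\kappa_{ij}}}{n!}\Big)^{d-2}\prod_{\ell\neq i,j}\frac{K^n\,n!}{n^{\kappa_{ij\ell}}}
\ \leq\ K^{(d-1)n}\,n!\,n^{a_dn}.
\]
This proves the upper bounds.\qed

\section{Lower bounds}\label{sec:lower}

The \emph{double} $DH$ of an $I$-graph $H$ is built from two copies of $H$. For each vertex $v$ and each colour of $I$ missing at $v$, join the two copies of $v$ by an edge of that colour. Giving the two copies opposite bipartitions shows that $DH$ is bipartite, so it is a colourful $I$-graph.

\begin{lemma}\label{lem:double}
If $H$ is a $[1..d+1]$-graph in which every cycle uses all $d+1$ colours, then $X(DH)$ is a $d$-manifold.
\end{lemma}

\begin{proof}
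For a set $I$ of $d$ colours, $H_I$ is a forest, so each component of $(DH)_I$ is the double $DT$ of an $I$-graph $T$ that is a tree. The space $X(T)$ is built by attaching $(d-1)$-simplices one at a time, each along a single free facet. It is therefore a ball whose boundary is the union of the unglued facets: placing each new vertex just beyond the facet in question realises it as a convex polytope. Now $X(DT)$ consists of two copies of this ball glued by the identity of the boundary, so it is a $(d-1)$-sphere. Proposition~\ref{prop:local}(a) applies.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $n=2m\geq4$ and $k=\lfloor(m-2)/d\rfloor$. Start with the path $1,2,\dots,m$, and colour its edges periodically $1,2,\dots,d,1,2,\dots$. For $t=1,\dots,k$ in turn, add a \emph{chord} of colour $d+1$ from the vertex $td+2$ to a vertex of $[1..(t-1)d+2]$ that has the opposite parity and lies on no earlier chord. The chords are disjoint and respect the bipartition by parity, so the result $H$ is a $[1..d+1]$-graph. Each earlier chord occupies one vertex of each parity. Since $d\geq3$, the number of choices at step $t$ is thus at least
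\[
\frac{(t-1)d+1}{2}-(t-1)\geq\frac t2,
\]
and we obtain at least $k!/2^k$ different graphs $H$.

Consider a cycle of $H$, and let $s$ be its largest vertex. The two edges of the cycle at $s$ must be $\{s-1,s\}$ and a chord with larger end $s$. Larger ends of chords are spaced $d$ apart, so a vertex $v$ with $s-d<v<s$ is not one of them. Any chord at $v$ therefore leads to a vertex at least $v+d>s$, and is not on the cycle. The cycle is thus forced to follow the path from $s$ down to $s-d$, and it uses all $d+1$ colours. By Lemma~\ref{lem:double}, $X(DH)$ is a $d$-manifold.

Label the vertices of $DH$ by $[1..n]$ in any of the $n!$ ways. From the labelled graph and the labels of the two copies of the vertex $1$, we recover both paths by following the colours $1,2,\dots,d,1,2,\dots$. This determines both $H$ and the labelling, so each labelled graph arises at most $n^2$ times. As $k\geq\frac n{2d}-2$,
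\[
\frac1{n!}M_d(n)\geq\frac{k!}{2^kn^2}\geq(2e)^{-n}\,n^{\frac n{2d}-4}.\qedhere
\]
\end{proof}

\section{Remaining proof}

The proof of Theorem~\ref{thm:main} is complete, and we turn to the supplement. We use the non-negativity of the $h$-vector of a Cohen--Macaulay simplicial poset~\cite{Stanley}, in the following form. Let $Y$ be a finite $(r-1)$-dimensional cell complex whose closed cells are embedded simplices glued along faces. Suppose that $Y$ and the links of all its faces have no reduced rational homology below their respective dimensions. Let $N_s$ count the faces of dimension $r-1-s$, with $N_r=1$. Then $\sum_sN_sy^s$ is a non-negative linear combination of $1,(1+y),\dots,(1+y)^r$.

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Let $G$ be counted by $M_d(n)$, and let $R$ be a residue with $r$ colours. The non-empty links of faces of $X(R)$ are the spaces of smaller residues, so Proposition~\ref{prop:local}(b) allows us to apply Stanley's theorem to $X(R)$. Normalising the coefficients gives an integer-valued random variable $Z$ with $N_s=N_0\,\mathbf E\binom Zs$ for all $s$. Since $R$ is $r$-regular, $\mathbf EZ=N_1/N_0=r/2$. Since $r$ is odd, $Z$ has variance at least $\frac14$, and so $N_2\geq\frac{(r-1)^2}{8}N_0$.

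Summing over all residues with $r$ colours gives $\binom r2\bk_2\geq\frac{(r-1)^2}8n$, that is, $\bk_2\geq\frac{r-1}{4r}n$. The first identity in~\eqref{eq:euler} can be written $2\delta=\frac n2-\bk_2$, so $\delta\leq\frac{r+1}{8r}n$. By~\eqref{eq:mean}, Lemma~\ref{lem:pair} holds with the stated value in place of $a_d$, and the argument of Section~\ref{sec:UB} applies unchanged.
\end{proof}

\end{document}
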